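\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[linktocpage=true,colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{innercustomthm}{{\bf Theorem}}
\newenvironment{customthm}[1]
{\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathbb F}
\newcommand{\bS}{\mathbb S}
\newcommand{\tUi}{\widetilde{\mathbf U}^\imath}
\newcommand{\D}{\mathbf D}
\newcommand{\bB}{\mathbf B}
\newcommand{\bL}{\boldsymbol\Lambda}
\newcommand{\bD}{\boldsymbol\Delta}
\newcommand{\TT}{\mathbf T}
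\newcommand{\bt}{\mathbf t}
\newcommand{\bome}{\boldsymbol\omega}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title[The Drinfeld presentation in quasi-split rank one]
{A short proof of the Drinfeld presentation of the quasi-split affine $\imath$quantum group of rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of the Drinfeld type presentation, due to Lu, Wang and Zhang, of the affine $\imath$quantum group attached to $\sll_3$ with its diagram involution. We map the Serre presentation onto the current presentation, and detect injectivity on explicit modules of dimension $3^n$. On these modules the current Serre relation is a formal consequence of the quadratic relations. The relative braid group action and the root vectors, on which the original proof is built, are recovered as corollaries.
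\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Drinfeld's current presentation of an affine quantum group \cite{Dr88} was established by Beck and Damiani \cite{Be94,Da15}, who built the currents from the braid group action. The same route was later taken for affine $\imath$quantum groups, the coideal subalgebras in the quantum symmetric pairs of Letzter and Kolb \cite{Let02,Ko14}. The split types were treated in \cite{BK20,LW21,Z22}.

One rank one algebra remains in the quasi-split setting, namely the $\imath$quantum group $\tUi$ attached to $\widehat\sll_3$ and the involution exchanging the nodes $1$ and $2$. Its Drinfeld type presentation is the main theorem of Lu, Wang and Zhang \cite{LWZ23}; see \cite{LPWZ25} for the extension to higher rank. Their proof has three stages. First, a braid operator $\TT_1$ is constructed from a quasi $K$-matrix, following \cite{WZ23}. Next, the current relations among the resulting root vectors are proved by a long simultaneous induction. Finally, injectivity is deduced from the Drinfeld presentation of quantum affine $\sll_3$.

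\subsection{Goal}

We give a proof which needs none of these three stages. Let $\D$ be the algebra defined by the current relations; see Definition~\ref{def:D}. Fix signs $o(1)=-o(2)\in\{\pm1\}$.

\begin{customthm}{\bf A}[Proposition~\ref{prop:Psi}, Theorem~\ref{thm:iso}]
\label{thm:A}
There is a $\Q(v)$-algebra isomorphism $\Psi:\tUi\to\D$ such that $B_i\mapsto B_{i,0}$ and $\K_i\mapsto\K_i$ for $i=1,2$, and
\[
\K_0\mapsto -v^{-1}C\K_1^{-1}\K_2^{-1},\qquad
B_0\mapsto o(1)v^{-1}\big(\Theta_{1,1}-v[B_{1,0},B_{2,-1}]_{v^{-1}}C\K_2^{-1}\big)\K_1^{-1}.
\]
\end{customthm}

\begin{customthm}{\bf B}[Theorems~\ref{thm:braid}--\ref{thm:root}]
\label{thm:B}
The formulas \eqref{eq:T0}--\eqref{eq:T1B0} define automorphisms $\TT_0,\TT_1$ of $\tUi$. The map $\Psi^{-1}$ sends $B_{i,k}$ and $\Theta_{i,m}$ to the real and imaginary root vectors constructed from $\TT_{\bome}=\TT_0\TT_1$, and $\TT_{\bome}$ fixes the imaginary root vectors.
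\end{customthm}

Together these statements give Theorems A, B and C of \cite{LWZ23}, with the same isomorphism. The statements and their formulas are due to Lu, Wang and Zhang; our contribution is the proof. Beyond the PBW theorem for Lie algebras and the Nullstellensatz, it quotes a single result, the Serre presentation of the nilpotent part of $\widehat\sll_3$ (see \S\ref{subsec:classical}). The intertwining property of $\TT_1$ with the quasi $K$-matrix, also shown in \cite{LWZ23}, is neither used nor reproved.

\subsection{The method}

We work from $\tUi$ to $\D$, so that only finitely many relations have to be checked. An anti-involution of $\D$ reversing the loop direction reduces this check to a few lines, and surjectivity is immediate.

For injectivity we write down $\D$-modules which specialize at $v=1$ to tensor products of evaluation modules for $\sll_3[u^{\pm1}]$. The cubic relation of $\D$ would be laborious to verify on them. However, the quadratic relations force the difference of its two sides to be supported on the locus $\{w_1,w_2\}=\{vz,v^{-1}z\}$, which our modules avoid.

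The braid operators come last. The translation $B_{i,k}\mapsto \pm B_{i,k-1}$ of $\D$ is a product of two reflections, $k\mapsto-k$ and $k\mapsto-1-k$. Combining each of them with the anti-involution which is visible in the Serre presentation, we obtain $\TT_1$ and $\TT_0$.

\subsection{Related works}

Several ingredients have antecedents. For affine quantum groups, the Chevalley relations were checked inside the current algebra by Jing \cite{J98}, and injectivity was obtained by specialization at $v=1$ in \cite{Be94,Da15}. The spanning set in Lemma~\ref{lem:span} is that of \cite{Let02,Ko14}. The argument for Lemma~\ref{lem:faithful} is familiar from PBW theorems for Yangians, e.g., \cite{AMR06}. The two linear equations in Proposition~\ref{prop:wheel} are a form of the recursions used in \cite[\S6]{LWZ23}, which follow \cite{Z22}. Their zero locus is the wheel of Feigin and Odesskii \cite{FO01}.

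Modules of the kind we use are not new. Ours are close to the $K$-theoretic representations of Su--Wang \cite{SW24} and Luo--Su--Xu \cite{LSX26}, and to the modules obtained by restriction to the loop coideal subalgebras of Appel--Li--Prze\'zdziecki--Vlaar \cite{ALPV26}. Those works verify the current Serre relations by direct computation, and take the identification of the two presentations from \cite{LWZ23} and related papers.

The quasi $K$-matrix construction of braid operators was extended to Kac--Moody type in \cite{Z23}. Lu and Pan \cite{LP26} have developed an approach to Drinfeld presentations through $\imath$Hopf algebras, which we know only from the accounts in \cite{ALPV26,HL26}. No Hopf algebra, and indeed no ambient quantum group, appears in the proof below.

\subsection{The organization}

Section~\ref{sec:def} defines the two algebras. Section~\ref{sec:serre} treats the current Serre relation and the symmetries of $\D$. The surjection $\Psi$ is constructed in Section~\ref{sec:hom} and shown to be injective in Section~\ref{sec:inj}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:braid}.

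\section{The two presentations}
\label{sec:def}

\subsection{The $\imath$quantum group}

Let $\I=\{0,1,2\}$, let $c_{aa}=2$ and $c_{ab}=-1$ for $a\ne b$, and let $\tau$ be the transposition $(1\,2)$ of $\I$. \emph{Throughout the paper, $i\in\{1,2\}$ and $j=\tau i$.} We write $[m]=(v^m-v^{-m})/(v-v^{-1})$ and $[x,y]_t=xy-tyx$.

As in \cite{LWZ23}, $\tUi$ is the $\Q(v)$-algebra with generators $B_a,\K_a^{\pm1}$ $(a\in\I)$ and relations
\begin{align}
\K_a\K_b=\K_b\K_a,\qquad \K_aB_b&=v^{c_{\tau a,b}-c_{ab}}B_b\K_a,\label{U1}\\
B_i^2B_j-[2]B_iB_jB_i+B_jB_i^2&=-v[2](\K_iB_i+B_i\K_j),\label{U2}\\
B_i^2B_0-[2]B_iB_0B_i+B_0B_i^2&=0,\label{U3}\\
B_0^2B_i-[2]B_0B_iB_0+B_iB_0^2&=-v^{-1}\K_0B_i.\label{U4}
\end{align}
Thus $\K_iB_i=v^{-3}B_i\K_i$ and $\K_jB_i=v^3B_i\K_j$, while $\K_0$ and $\K_1\K_2$ are central. The algebra is graded by $\bigoplus_{a\in\I}\Z\alpha_a$, with $\deg B_a=\alpha_a$ and $\deg\K_a=\alpha_a+\alpha_{\tau a}$. The relations are visibly preserved by the anti-involution
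\[
\sigma_\tau:\quad B_a\mapsto B_a,\qquad \K_a\mapsto\K_{\tau a}.
\]

\subsection{The current algebra}

Given elements $H_{i,m}$ $(m\ge1)$, $\K_i$ and $C$, define $\Theta_{i,m}$ and $\Lambda_{i,m}$ by
\[
(v-v^{-1})\sum_{m\ge0}\Theta_{i,m}z^m=\exp\Big((v-v^{-1})\sum_{m\ge1}H_{i,m}z^m\Big),\qquad
\Lambda_{i,m}=(\Theta_{i,m}-vC\Theta_{i,m-2})\K_j,
\]
with $\Theta_{i,m}=0$ for $m<0$. In particular, $\Theta_{i,1}=H_{i,1}$, $\Lambda_{i,0}=\K_j/(v-v^{-1})$ and $\Lambda_{i,1}=\Theta_{i,1}\K_j$. We write $\Sym f(k_1,k_2)=f(k_1,k_2)+f(k_2,k_1)$, and use the same symbol for the variables $w_1,w_2$. Put
\[
\bS_i(k_1,k_2|l)=\Sym\big(B_{i,k_1}B_{i,k_2}B_{j,l}-[2]B_{i,k_1}B_{j,l}B_{i,k_2}+B_{j,l}B_{i,k_1}B_{i,k_2}\big).
\]

\begin{definition}[\cite{LWZ23}]
\label{def:D}
The $\Q(v)$-algebra $\D$ has generators $B_{i,l}$, $H_{i,m}$, $\K_i^{\pm1}$, $C^{\pm1}$ $(l\in\Z,\ m\ge1)$ and the following relations, in which $a,b\in\{1,2\}$:
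\begin{gather}
C\text{ is central},\quad [\K_a,\K_b]=[\K_a,H_{b,m}]=0,\quad \K_aB_{b,l}=v^{c_{\tau a,b}-c_{ab}}B_{b,l}\K_a,\label{R1}\\
[H_{a,m},H_{b,n}]=0,\label{R2}\\
[H_{a,m},B_{b,l}]=\frac{[mc_{ab}]}{m}B_{b,l+m}-\frac{[mc_{\tau a,b}]}{m}B_{b,l-m}C^m,\label{R3}\\
[B_{i,k},B_{i,l+1}]_{v^{-2}}-v^{-2}[B_{i,k+1},B_{i,l}]_{v^2}=0,\label{R4}\\
[B_{i,k},B_{j,l+1}]_v-v[B_{i,k+1},B_{j,l}]_{v^{-1}}=-\Lambda_{j,l-k+1}C^k-\Lambda_{i,k-l+1}C^l,\label{R5}\\
\begin{aligned}
\bS_i(k_1,k_2|l)=[2]\Sym\sum_{p\ge0}v^{2p}\Big(&[\Lambda_{j,l-k_2-p},B_{i,k_1-p}]_{v^{-4p-1}}C^{k_2+p}\\
&+v[B_{i,k_1+p+1},\Lambda_{i,k_2-l-p+1}]_{v^{-4p-3}}C^{l-1}\Big).
\end{aligned}\label{R6}
\end{gather}
We denote by $\D'$ the algebra defined by \eqref{R1}--\eqref{R5} alone.
\end{definition}

With $\delta=\alpha_0+\alpha_1+\alpha_2$, the algebra $\D$ is graded by
\[
\deg B_{i,k}=k\delta+\alpha_i,\quad \deg H_{i,m}=m\delta,\quad \deg\K_i=\alpha_1+\alpha_2,\quad \deg C=2\delta.
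\]

\subsection{Generating functions}

Set
\[
\bB_i(z)=\sum_{k\in\Z}B_{i,k}z^k,\quad \bL_i(z)=\sum_{m\ge0}\Lambda_{i,m}z^m,\quad \bD(z)=\sum_{k\in\Z}C^kz^k,\quad g_c(t)=\frac{v^c-t}{1-v^ct}.
\]
Note that $g_c(t^{-1})=g_c(t)^{-1}=g_{-c}(t)$ as rational functions, and that
\begin{equation}\label{eq:Lambda}
\bL_i(z)=\frac{1-vCz^2}{v-v^{-1}}\,\K_j\exp\Big((v-v^{-1})\sum_{m\ge1}H_{i,m}z^m\Big).
\end{equation}
Suppose that $C$ is central and that all the $\K_a,H_{b,m}$ commute. By exponentiation, \eqref{R3} and the last relation in \eqref{R1} are together equivalent to
\begin{equation}\label{G3}
\begin{aligned}
\bL_i(z)\bB_i(w)&=g_2(z/w)\,g_1(Czw)\,\bB_i(w)\bL_i(z),\\
\bL_j(z)\bB_i(w)&=g_{-1}(z/w)\,g_{-2}(Czw)\,\bB_i(w)\bL_j(z),
\end{aligned}
\end{equation}
where we expand in powers of $z$. The relations \eqref{R4} and \eqref{R5} read
\begin{gather}
\Sym\,(v^2w_1-w_2)\bB_i(w_1)\bB_i(w_2)=0,\label{G4}\\
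(z-vw)\bB_i(z)\bB_j(w)+(w-vz)\bB_j(w)\bB_i(z)=-\bD(zw)\big(z\bL_j(w)+w\bL_i(z)\big).\label{G5}
\end{gather}

\section{The current Serre relation and symmetries}
\label{sec:serre}

\subsection{A symmetric form of the Serre relation}

\begin{lemma}\label{lem:sym}
In $\D'$, the right hand side of \eqref{R6} equals
\begin{equation}\label{R6'}
[2]\Sym\sum_{p\ge0}v^{2p}\Big([\Lambda_{j,l-k_2-p},B_{i,k_1-p}]_{v^{-4p-1}}C^{k_2+p}
+[B_{i,k_1+p},\Lambda_{i,k_2-l-p}]_{v^{-4p-1}}C^{l}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Consider the series
\[
M_1=\bD(w_2z)\bB_i(w_1)\bL_j(z),\qquad M_2=\bD(w_2z)\bB_i(w_1)\bL_i(w_2).
\]
The difference $\deg_z-\deg_{w_2}$ is nonnegative on $M_1$ and nonpositive on $M_2$. So we may multiply $M_1$ by power series in $z/w_1,w_1/w_2$, and $M_2$ by power series in $w_2/w_1,w_1/z$. Rational functions multiplying $M_1$ or $M_2$ are expanded in this way. Put
\[
G=\frac{(w_1-vz)(w_2-v^2w_1)}{(vw_1-z)(v^2w_2-w_1)},\qquad R=\frac{(1-v^2)w_1}{(vw_1-z)(v^2w_2-w_1)}.
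\]
We have $G=g_{-1}(z/w_1)g_{-2}(w_1/w_2)=g_2(w_2/w_1)g_1(w_1/z)$, and $Cw_2z$ acts as $1$ on $\bD(w_2z)$. Hence, by \eqref{G3}, interchanging $\bB_i$ and $\bL$ in $M_1$ or $M_2$ multiplies that series by $G$.

Multiply by $w_1^{k_1}w_2^{k_2}z^l$ and sum over $k_1,k_2,l$. Leaving aside the prefix $[2]\Sym$, the first sum in \eqref{R6} or \eqref{R6'}, the second sum in \eqref{R6}, and the second sum in \eqref{R6'} become, respectively,
\begin{align*}
\Big(\frac{G}{1-v^2w_1/w_2}-\frac{v^{-1}}{1-v^{-2}w_1/w_2}\Big)M_1&=w_2RM_1,\\
\frac{vz}{w_1}\Big(\frac{1}{1-v^2w_2/w_1}-\frac{v^{-3}G}{1-v^{-2}w_2/w_1}\Big)M_2&=zRM_2,\\
\Big(\frac{1}{1-v^2w_2/w_1}-\frac{v^{-1}G}{1-v^{-2}w_2/w_1}\Big)M_2&=zRM_2.
\end{align*}
The last two agree.
\end{proof}

Let $Z_i(k_1,k_2|l)\in\D'$ be $\bS_i(k_1,k_2|l)$ minus \eqref{R6'}, so that $\D$ is the quotient of $\D'$ by these elements. Denote by $Z_i$ and $\bS_i$ the generating series in $w_1,w_2,z$. The proof above shows that
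\begin{equation}\label{eq:Z}
Z_i=\bS_i-[2]\Sym\,(w_2RM_1+zRM_2).
\end{equation}

\subsection{Symmetries}

\begin{lemma}\label{lem:rho}
There is an anti-involution $\rho$ of $\D'$ which fixes $C$ and satisfies
\[
\rho(B_{i,k})=C^kB_{i,-k},\qquad \rho(H_{i,m})=H_{j,m},\qquad \rho(\K_i)=\K_j.
\]
Moreover, $\rho\big(Z_i(k_1,k_2|l)\big)=C^{k_1+k_2+l}Z_i(-k_1,-k_2|-l)$, and so $\rho$ descends to $\D$.
\end{lemma}

\begin{proof}
The relations \eqref{R1}--\eqref{R2} are preserved, and $\rho(\Lambda_{i,m})=\Lambda_{j,m}$. Up to a sign and a power of $C$, the map $\rho$ carries \eqref{R3} for $(a,b,m,l)$ to \eqref{R3} for $(\tau a,b,m,-l)$. It carries \eqref{R4} for $(i,k,l)$ to \eqref{R4} for $(i,-l-1,-k-1)$, and \eqref{R5} for $(i,k,l)$ to \eqref{R5} for $(j,-l-1,-k-1)$. Finally, $\rho$ negates the indices of $\bS_i$, and it interchanges the two sums in \eqref{R6'} while negating $k_1,k_2,l$. In each case the factor $C^{k_1+k_2+l}$ appears.
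\end{proof}

Let $\kappa=v^{-1}\K_1^{-1}\K_2^{-1}$, a central element of $\D$.

\begin{lemma}\label{lem:teta}
There are an automorphism $\bt$ and an endomorphism $\eta$ of $\D$, both fixing $C$, with
\begin{align*}
\bt(B_{i,k})&=o(i)B_{i,k-1},&\bt(H_{i,m})&=H_{i,m},&\bt(\K_i)&=-\K_iC^{-1},\\
\eta(B_{i,k})&=(-1)^{k+1}vB_{i,k}\K_i^{-1},&\eta(H_{i,m})&=(-1)^mH_{i,m},&\eta(\K_i)&=\kappa\K_i.
\end{align*}
\end{lemma}

\begin{proof}
Both maps preserve \eqref{R1}--\eqref{R2}. Since $\bt(\Lambda_{i,m})=-\Lambda_{i,m}C^{-1}$, the map $\bt$ lowers the indices $k,l,k_1,k_2$ in each relation by one, up to an overall sign. The opposite shift gives its inverse. Since $\eta(\Lambda_{i,m})=(-1)^m\kappa\Lambda_{i,m}$, the map $\eta$ multiplies all terms of \eqref{R3}, \eqref{R4}, \eqref{R5}, \eqref{R6} on the right by, respectively,
\[
(-1)^{l+m+1}v\K_b^{-1},\quad (-1)^{k+l+1}v^5\K_i^{-2},\quad (-1)^{k+l+1}\kappa,\quad (-1)^{k_1+k_2+l+1}v\kappa\K_i^{-1}.\qedhere
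\]
\end{proof}

The two reflections mentioned in the Introduction are the anti-homomorphisms
\[
\rho_1=\eta\rho,\qquad \rho_0=\bt\rho_1.
\]
Explicitly, $\rho_1$ fixes $C$, and
\begin{equation}\label{eq:rho1}
\rho_1(B_{i,k})=-v(-C)^kB_{i,-k}\K_i^{-1},\quad \rho_1(H_{i,m})=(-1)^mH_{j,m},\quad \rho_1(\K_i)=v^{-1}\K_i^{-1}.
\end{equation}
Since $v^3\K_iB_{i,k}\K_i^{-1}=B_{i,k}$, we have $\rho_1^2=1$. Hence $\rho_0$ and $\rho_1$ are bijective, and $\rho_0\rho_1=\bt$.

\subsection{A wheel condition}

\begin{proposition}\label{prop:wheel}
In $\D'$ we have
\[
(w_1+w_2-[2]z)\,Z_i=0,\qquad (w_1^{-1}+w_2^{-1}-[2]z^{-1})\,Z_i=0.
\]
\end{proposition}

\begin{proof}
Write $L=w_1+w_2-[2]z$, $E_r=\bB_i(w_r)$ and $F=\bB_j(z)$. Let
\[
Q=(w_2-vz)E_2F+(z-vw_2)FE_2.
\]
Expanding, and relabeling two terms under $\Sym$, we find
\[
\Sym\,[E_1,Q]_v=\Sym\big((w_2-vz)E_1E_2F-vL\,E_1FE_2+(v^2w_1-vz)FE_1E_2\big).
\]
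Both $w_2-vz$ and $v^2w_1-vz$ differ from $vL/[2]$ by a scalar multiple of $v^2w_1-w_2$. By \eqref{G4}, the right hand side is therefore $vL\,\bS_i/[2]$.

On the other hand, \eqref{G5} gives $Q=-\bD(w_2z)(w_2\bL_j(z)+z\bL_i(w_2))$. Using the identity $vG-1=vLR$, we obtain
\[
[E_1,Q]_v=(vG-1)(w_2M_1+zM_2)=vL\,(w_2RM_1+zRM_2).
\]
Comparison with \eqref{eq:Z} yields $LZ_i=0$. By Lemma~\ref{lem:rho}, applying $\rho$ to $Z_i$ amounts to replacing each variable $x$ by $(Cx)^{-1}$. So the second equation follows from the first.
\end{proof}

\section{A surjective homomorphism}
\label{sec:hom}

In this section all computations take place in $\D$.

\subsection{The affine generator}

We abbreviate $B_i=B_{i,0}$, and introduce
\[
\K_0=-\kappa C,\qquad \beta_i=v[B_i,B_{j,-1}]_{v^{-1}}-\Lambda_{i,1}C^{-1},\qquad A_i=o(i)vB_{i,-1}C\K_i^{-1}.
\]
The relation \eqref{R5} with $k=l=-1$ says that $\beta_1+\beta_2=0$. Hence the element
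\begin{equation}\label{eq:B0}
B_0=o(i)\K_0\beta_i
\end{equation}
does not depend on $i$. These elements $\K_0$ and $B_0$ are the ones displayed in Theorem~\ref{thm:A}. We also record the following case of \eqref{R3}:
\begin{equation}\label{eq:H1}
[\Theta_{i,1},B_{i,k}]=[2]B_{i,k+1}+B_{i,k-1}C.
\end{equation}

\begin{lemma}\label{lem:BB0}
We have $[B_i,B_0]_v=A_i$.
\end{lemma}

\begin{proof}
For $(k_1,k_2|l)=(0,0|-1)$, only the terms $p=0,1$ of the second sum in \eqref{R6'} survive. They give
\[
\big[B_i,[B_i,B_{j,-1}]_{v^{-1}}\big]_v=\tfrac12\bS_i(0,0|-1)=[2]\big([B_i,\Theta_{i,1}]_{v^2}+vB_{i,1}\big)\K_jC^{-1}.
\]
Also $[B_i,\Lambda_{i,1}]_v=[B_i,\Theta_{i,1}]_{v^4}\K_j$. Hence, by \eqref{eq:H1},
\[
[B_i,\beta_i]_v=v^2\big([B_i,\Theta_{i,1}]+[2]B_{i,1}\big)\K_jC^{-1}=-v^2B_{i,-1}\K_j.
\]
It remains to multiply by $o(i)\K_0$.
\end{proof}

\begin{lemma}\label{lem:refl}
We have
\begin{gather}
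\rho_1(\K_0)=C^2\K_0^{-1},\qquad \rho_1(B_0)=o(j)\big([B_i,B_{j,1}]_v+\Lambda_{j,1}\big),\label{eq:rho1B0}\\
\rho_0(\K_0)=\K_0^{-1},\quad \rho_0(\K_i)=\K_0\K_j,\quad \rho_0(B_0)=B_0\K_0^{-1},\quad \rho_0(B_i)=A_i,\quad \rho_0(A_i)=B_i.\label{eq:rho0}
\end{gather}
\end{lemma}

\begin{proof}
The formulas not involving $B_0$ are immediate from \eqref{eq:rho1} and the definition of $\bt$. Next,
\[
\rho(\beta_i)=C^{-1}\big(v[B_{j,1},B_i]_{v^{-1}}-\Lambda_{j,1}\big),
\]
and $\eta$ multiplies this element by $-\kappa=\K_0C^{-1}$. Therefore
\[
\rho_1(B_0)=o(i)\big(v[B_{j,1},B_i]_{v^{-1}}-\Lambda_{j,1}\big),
\]
which is \eqref{eq:rho1B0}. Applying $\bt$ gives $\rho_0(B_0)=-o(i)\beta_j=B_0\K_0^{-1}$.
\end{proof}

\subsection{The homomorphism}

\begin{proposition}\label{prop:Psi}
The assignment $B_a\mapsto B_a$, $\K_a\mapsto\K_a$ $(a\in\I)$ defines a surjective homomorphism of graded algebras $\Psi:\tUi\to\D$.
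\end{proposition}

\begin{proof}
The relation \eqref{U1} follows from \eqref{R1}. By \eqref{R6'},
\[
\tfrac12\bS_i(0,0|0)=\frac{[2]}{v-v^{-1}}\big([\K_i,B_i]_{v^{-1}}+[B_i,\K_j]_{v^{-1}}\big)=-v[2](\K_iB_i+B_i\K_j),
\]
which is \eqref{U2}. By Lemma~\ref{lem:BB0}, the left hand side of \eqref{U3} equals
\[
[B_i,A_i]_{v^{-1}}=o(i)v[B_i,B_{i,-1}]_{v^2}C\K_i^{-1}.
\]
This vanishes by \eqref{R4} with $k=l=-1$. Applying $\rho_0$ to Lemma~\ref{lem:BB0} gives $[B_0\K_0^{-1},A_i]_v=B_i$. That is, $[B_0,[B_i,B_0]_v]_v=\K_0B_i$, which is \eqref{U4}. Thus $\Psi$ exists, and it preserves the degrees of the generators.

The image of $\Psi$ contains $\K_i^{\pm1}$, $C^{\pm1}$ and $B_{i,0}$. It contains $B_{i,-1}$ by Lemma~\ref{lem:BB0}, then $\Theta_{i,1}$ by \eqref{eq:B0}, and then every $B_{i,k}$ by \eqref{eq:H1}. For $m\ge2$, the relation \eqref{R5} with $(k,l)=(m-2,-1)$ puts $\Lambda_{i,m}$ in the image. By \eqref{eq:Lambda}, all the $H_{i,m}$ lie in the image.
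\end{proof}

\section{Representations and injectivity}
\label{sec:inj}

\subsection{The modules $V_n$}

Let $n\ge0$ and $\F=\Q(v,u_1,\dots,u_n)$, with indeterminates $u_r$. Write $\bar x=v/x$ and
\[
\Omega=\{u_1,\bar u_1,\dots,u_n,\bar u_n\}.
\]
Call $S\subset\Omega$ \emph{admissible} if it contains no pair $\{x,\bar x\}$, and put $S^\circ=\{y\in\Omega\mid y,\bar y\notin S\}$. Let $V_n$ be the $\F$-vector space with a basis $e_S$ indexed by the admissible subsets. Define
\begin{gather*}
\zeta(t)=\frac{v^{-1}-vt}{1-t},\qquad \gamma(x)=\frac{1-x^2}{v-x^2},\\
\xi_S(w)=\prod_{x\in S}\zeta(x/w),\qquad \chi_S(w)=\prod_{y\in S^\circ}\zeta(w/y),\qquad \phi_S=\xi_S\chi_S.
\end{gather*}
We let $C$ act as $1$, so that $\bD$ becomes the formal delta function, and we set
\begin{equation}\label{eq:action}
\begin{aligned}
\bB_1(z)e_S&=\sum_{x\in S}\bD(zx)\,\gamma(x)\chi_S(x)\,e_{S\setminus x},&\quad
\bL_1(z)e_S&=\frac{1-z^2}{v-v^{-1}}\,\phi_S(z^{-1})\,e_S,\\
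\bB_2(w)e_S&=\sum_{y\in S^\circ}\bD(w/y)\,\xi_S(y)\,e_{S\cup y},&
\bL_2(w)e_S&=\frac{1-w^2}{v-v^{-1}}\,\phi_S(w)\,e_S.
\end{aligned}
\end{equation}
The eigenvalues of $\bL_1,\bL_2$ are expanded at $0$. Through \eqref{eq:Lambda} they determine diagonal operators $\K_i$ and $H_{i,m}$. In particular, $\K_2=\K_1^{-1}$, $\K_0=-v^{-1}$, and
\begin{equation}\label{eq:eigen}
\K_1e_S=v^{|S|-|S^\circ|}e_S,\qquad \Theta_{1,1}e_S=\Big(v^{-1}\sum_{y\in S^\circ}y-v\sum_{x\in S}x\Big)e_S.
\end{equation}

\begin{proposition}\label{prop:module}
The formulas \eqref{eq:action} make $V_n$ a $\D$-module.
\end{proposition}

\begin{proof}
The diagonal operators commute with each other. For $y\in S^\circ$ we have
\begin{equation}\label{eq:step}
\xi_{S\cup y}(w)=\xi_S(w)\,\zeta(y/w),\qquad \chi_S(w)=\chi_{S\cup y}(w)\,\zeta(w/y)\,\zeta(wy/v).
\end{equation}

\emph{Relation \eqref{G3}.} Since $\zeta(t^{-1})/\zeta(t)=g_2(t)$ and $\zeta(t/v)=g_{-1}(t)$, the formulas \eqref{eq:step} give
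\[
\phi_{S\cup y}(w)/\phi_S(w)=g_2(w/y)\,g_1(wy).
\]
This is \eqref{G3} for $\bL_2$ and $\bB_2$. The other three cases follow on replacing $w$ by $z^{-1}$, inverting the ratio, or doing both.

\emph{Relation \eqref{G4}.} Consider the term of $\bB_i(w_1)\bB_i(w_2)e_S$ in which two given points are added (or removed) in a given order. By \eqref{eq:step}, its coefficient is a symmetric function of the two points times the value of $\zeta(w_2/w_1)$ on the support of the term. Now \eqref{G4} holds because
\[
(v^2w_1-w_2)\,\zeta(w_2/w_1)=\frac{(v^2w_1-w_2)(w_1-v^2w_2)}{v(w_1-w_2)}
\]
is antisymmetric in $w_1,w_2$.

\emph{Relation \eqref{G5}.} The cases $i=1,2$ are the same equation, so take $i=1$. Applied to $e_S$, the left hand side is a combination of the series $\bD(zx)\bD(w/y)$, where $x$ is the point removed and $y$ is the point added.

If $y\ne x,\bar x$, then $x\in S$ and $y\in S^\circ$, and both products contribute. By \eqref{eq:step}, the coefficient in $\bB_2(w)\bB_1(z)$ is the coefficient in $\bB_1(z)\bB_2(w)$ times $\zeta(xy/v)$. On the support, $\zeta(xy/v)=(z-vw)/(vz-w)$, so the two contributions cancel. If $y=\bar x$, only $\bB_2(w)\bB_1(z)$ contributes, and its prefactor $w-vz$ vanishes.

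There remain the terms with $x=y$. We have
\[
(x-vx^{-1})\gamma(x)=x-x^{-1},\qquad (x^{-1}-vx)\gamma(x)=(x^{-1}-x)\zeta(x^2/v).
\]
So these terms add up to $\sum_{x\in S\cup S^\circ}(x-x^{-1})\,r_x\,\bD(zx)\bD(w/x)\,e_S$, where
\[
r_x=\begin{cases}\xi_{S\setminus x}(x)\,\chi_S(x),&x\in S,\\
-\zeta(x^2/v)\,\xi_S(x)\,\chi_{S\cup x}(x),&x\in S^\circ.\end{cases}
\]
The right hand side of \eqref{G5} acts on $e_S$ by
\[
\bD(zw)\,\frac{w-w^{-1}}{v-v^{-1}}\big(\phi_S^0(w)-\phi_S^\infty(w)\big),
\]
where the superscripts denote the expansions at $0$ and $\infty$. The function $\phi_S$ is regular outside $S\cup S^\circ$, including at $0$ and $\infty$. By \eqref{eq:step}, $(1-w/x)\phi_S(w)$ takes the value $(v-v^{-1})r_x$ at $w=x$. Partial fractions therefore give $\phi_S^0-\phi_S^\infty=(v-v^{-1})\sum_xr_x\bD(w/x)$, and the two sides agree.

\emph{Relation \eqref{R6}.} We now know that $V_n$ is a $\D'$-module. Let $\mathfrak a\subset\F[w_1^{\pm1},w_2^{\pm1},z^{\pm1}]$ be the annihilator of the operator-valued series $Z_i$. We must show that $1\in\mathfrak a$.

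The series $\bB_i(w)$ is killed by the polynomial $P(w)$ whose roots are the elements of $\Omega$ (if $i=2$) or their inverses (if $i=1$). In \eqref{eq:Z}, the term $\bS_i$ is killed by $P(w_1)$ and by $P(w_2)$. The term $w_2RM_1+zRM_2$ is killed by $P(w_1)$ and by $1-w_2z$. Hence $\mathfrak a$ contains
\[
P(w_1)P(w_2),\qquad P(w_1)(1-w_1z),\qquad P(w_2)(1-w_2z),
\]
as well as the two elements in Proposition~\ref{prop:wheel}.

Suppose these five elements have a common zero in $(\overline{\F}{}^\times)^3$. The last two force $\{w_1,w_2\}=\{vz,v^{-1}z\}$. By the first we may assume that $P(w_1)=0$, so $w_1\in v^{\Z}u_r^{\pm1}$ for some $r$. Then $w_2=v^{\pm2}w_1$ is not a root of $P$, and $w_2z=v^{\pm3}w_1^2\ne1$. So the third element does not vanish, a contradiction. By the Nullstellensatz, $1\in\mathfrak a$.
\end{proof}

\subsection{The classical limit}
\label{subsec:classical}

Let $\mathfrak L=\sll_3(\Q)[u^{\pm1}]$, graded by $\deg(u^kE_{ab})=3k+a-b$. Put
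\begin{gather*}
f_0=o(1)uE_{13},\qquad f_1=E_{21},\qquad f_2=E_{32},\qquad h=E_{11}-2E_{22}+E_{33},\\
b_0=f_0+o(1)u^{-1}E_{31},\qquad b_1=f_1+E_{23},\qquad b_2=f_2+E_{12}.
\end{gather*}
Thus $f_a$ has degree $1$, $b_a-f_a$ has degree $-1$, and $h$ has degree $0$. We use the following classical fact \cite[Theorems 7.4 and 9.11]{Kac90}: \emph{the subalgebra $\mathfrak n\subset\mathfrak L$ spanned by the elements of positive degree is generated by $f_0,f_1,f_2$, with defining relations $[f_a,[f_a,f_b]]=0$ for $a\neq b$.}

Let $\pi_n:U(\mathfrak L)\to\mathrm{Mat}_3(\Q[u^{\pm1}])^{\otimes n}$ be the homomorphism sending $y\in\mathfrak L$ to $\sum_r1\otimes\cdots\otimes y\otimes\cdots\otimes1$. Tensor products are over $\Q$, and we write $u_r$ for the variable in the $r$th factor.

\begin{lemma}\label{lem:faithful}
We have $\bigcap_{n\ge0}\ker\pi_n=0$.
\end{lemma}

\begin{proof}
Let $x\in U(\mathfrak L)$ be nonzero, of PBW degree $n$. In each tensor factor of $\pi_n(x)$, project onto $\mathfrak L$ along the scalar matrices. A product of fewer than $n$ elements of $\mathfrak L$ is killed, while $y_1\cdots y_n$ goes to $\sum_{s\in S_n}y_{s(1)}\otimes\cdots\otimes y_{s(n)}$. So the result is the symmetrization of the symbol of $x$, which is nonzero.
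\end{proof}

We identify $e_S$ with the standard basis vector $\epsilon_{s_1}\otimes\cdots\otimes\epsilon_{s_n}$, where $s_r=1$ if $u_r\in S$, $s_r=3$ if $\bar u_r\in S$, and $s_r=2$ otherwise.

\begin{lemma}\label{lem:limit}
The matrices of $B_a$ $(a\in\I)$ and of $\mathsf h=(\K_1-1)/(v-1)$ on $V_n$ are regular at $v=1$, with values $\pi_n(b_a)$ and $\pi_n(h)$, respectively.
\end{lemma}

\begin{proof}
The coefficients $\gamma(x)$, $\chi_S(x)$ and $\xi_S(y)$ in \eqref{eq:action} are regular at $v=1$ with value $1$. Hence, also using \eqref{eq:eigen}, the operators $\mathsf h$, $B_{1,k}$, $B_{2,k}$, $\Theta_{1,1}$ specialize to the images under $\pi_n$ of
\[
h,\quad u^kE_{21}+u^{-k}E_{23},\quad u^kE_{32}+u^{-k}E_{12},\quad u(E_{22}-E_{11})+u^{-1}(E_{22}-E_{33}).
\]
It follows that $\beta_1$ specializes to $\pi_n(-uE_{13}-u^{-1}E_{31})$. Since $\K_0$ specializes to $-1$, the element $B_0$ specializes to $\pi_n(b_0)$.
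\end{proof}

\subsection{The isomorphism}

For a word $J=(a_1,\dots,a_m)$ in $\I$, write $B_J=B_{a_1}\cdots B_{a_m}$, and define $f_J$ and $b_J$ likewise. Choose a set $\mathcal J$ of words such that $\{f_J\}_{J\in\mathcal J}$ is a basis of $U(\mathfrak n)$. For $\mu\in\Z^{\I}$ put $\K_\mu=\prod_a\K_a^{\mu_a}$.

\begin{lemma}\label{lem:span}
The elements $B_J\K_\mu$ $(J\in\mathcal J,\ \mu\in\Z^\I)$ span $\tUi$.
\end{lemma}

\begin{proof}
Consider the degree $m$ part of the free algebra on letters $x_0,x_1,x_2$. At $v=1$ it is spanned by the words of length $m$ in $\mathcal J$, together with the two-sided multiples by words of the elements $x_a^2x_b-[2]x_ax_bx_a+x_bx_a^2$ $(a\ne b)$. The rank of a matrix cannot increase under specialization, so the same holds over $\Q(v)$. In $\tUi$, the relations \eqref{U1}--\eqref{U4} rewrite those multiples in terms of shorter words and the $\K_\mu$. The lemma follows by induction on $m$.
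\end{proof}

\begin{theorem}\label{thm:iso}
The homomorphism $\Psi:\tUi\to\D$ is an isomorphism.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:Psi}, it suffices to show that $\Psi$ kills no nonzero homogeneous element $x$. Suppose it does, and write $x=\sum c_{J,\mu}B_J\K_\mu$ with $J\in\mathcal J$ and all terms of the same degree. For fixed $J$, this degree determines $\mu_0$ and $\mu_1+\mu_2$, so $\mu$ is determined by $\mu_1-\mu_2$. On $V_n$ the element $\K_\mu$ acts as $(-v^{-1})^{\mu_0}\K_1^{\mu_1-\mu_2}$. Hence there are Laurent polynomials $q_J$ over $\Q(v)$, independent of $n$ and not all zero, such that $\sum_JB_J\,q_J(\K_1)$ vanishes on every $V_n$.

Multiply on the right by a large power of $\K_1$, substitute $\K_1=1+(v-1)\mathsf h$, and rescale by a power of $v-1$. We obtain a relation $\sum d_{J,r}B_J\mathsf h^r=0$, valid on every $V_n$, whose coefficients $d_{J,r}\in\Q(v)$ are regular at $v=1$ and do not all vanish there. By Lemmas~\ref{lem:limit} and~\ref{lem:faithful},
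\[
\sum_{J,r}d_{J,r}(1)\,b_Jh^r=0\qquad\text{in }U(\mathfrak L).
\]
Let $m$ be the largest length of a word $J$ having some $d_{J,r}(1)\ne0$. The degree $m$ component of this equation is $\sum_{|J|=m}\sum_r d_{J,r}(1)f_Jh^r=0$. This contradicts the PBW theorem for $\mathfrak n\oplus\Q h$.
\end{proof}

This completes the proof of Theorem~\ref{thm:A}.

\section{Relative braid group action and root vectors}
\label{sec:braid}

From now on we identify $\tUi$ with $\D$ through $\Psi$. Then $C=-v\K_0\K_1\K_2$, and the symmetries $\sigma_\tau,\rho_0,\rho_1$ all act on the same algebra. Solving \eqref{eq:B0} for $\Theta_{i,1}$ and using Lemma~\ref{lem:BB0}, we get
\begin{equation}\label{eq:Th1}
\Theta_{i,1}=-o(i)\Big(\big[B_i,[B_j,B_0]_v\big]_{v^2}-vB_0\K_i\Big).
\end{equation}

\subsection{The braid operators}

\begin{lemma}\label{lem:T1B0}
We have
\[
\rho_1(B_0)=v\Big[[B_1,B_2]_v,\big[B_2,[B_1,B_0]_v\big]\Big]-\big[[B_1,B_2]_{v^3},B_0\big]\K_2+vB_0\K_1\K_2.
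\]
\end{lemma}

\begin{proof}
Write $A=[B_1,B_0]_v$ and $N=[B_1,B_2]_v$. By \eqref{U3} we have $AB_1=vB_1A$, and so $[B_1,[B_2,A]_{v^2}]=[N,A]_v$. By \eqref{R3} we have $B_{1,1}=[B_1,\Theta_{2,1}]-[2]B_{1,-1}C$. Using \eqref{eq:Th1} and Lemma~\ref{lem:BB0}, this becomes
\[
o(1)B_{1,1}=[N,A]_v-v[B_1,B_0]_{v^3}\K_2-v^{-1}[2]A\K_1.
\]
Substituting this and \eqref{eq:Th1} into \eqref{eq:rho1B0} with $j=1$, we obtain
\begin{align*}
\rho_1(B_0)={}&\big[B_2,[N,A]_v\big]_v-v\big[B_2,[B_1,B_0]_{v^3}\big]_{v^{-2}}\K_2-v^{-1}[2][B_2,A]_{v^4}\K_1\\
&-\big[B_1,[B_2,B_0]_v\big]_{v^2}\K_2+vB_0\K_1\K_2.
\end{align*}
By \eqref{U2}, $[B_2,N]_v=[2]B_2(v^{-1}\K_2+v^2\K_1)$. Hence the first term equals
\[
v\big[N,[B_2,A]\big]+\big[[B_2,N]_v,A\big]_v
=v\big[N,[B_2,A]\big]+v^2[2][B_2,A]_{v^{-2}}\K_2+v^{-1}[2][B_2,A]_{v^4}\K_1.
\]
The two terms containing $[B_2,A]_{v^4}\K_1$ cancel. The three cubic terms multiplying $\K_2$ add up to
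\[
v^3\big[B_2,[B_1,B_0]_{v^{-1}}\big]_{v^{-2}}-\big[B_1,[B_2,B_0]_v\big]_{v^2}=-\big[[B_1,B_2]_{v^3},B_0\big],
\]
as one sees by expanding both sides.
\end{proof}

\begin{theorem}\label{thm:braid}
The automorphisms $\TT_0=\rho_0\sigma_\tau$ and $\TT_1=\sigma_\tau\rho_1$ of $\tUi$ are given by
\begin{gather}
\TT_0(\K_0)=\K_0^{-1},\quad \TT_0(\K_i)=\K_0\K_i,\quad \TT_0(B_0)=B_0\K_0^{-1},\quad \TT_0(B_i)=[B_i,B_0]_v,\label{eq:T0}\\
\TT_1(\K_0)=v^2\K_0\K_1^2\K_2^2,\quad \TT_1(\K_i)=v^{-1}\K_j^{-1},\quad \TT_1(B_i)=-v^{-2}B_i\K_j^{-1},\label{eq:T1}\\
\TT_1(B_0)=v\Big[\big[[B_0,B_1]_v,B_2\big],[B_2,B_1]_v\Big]-\big[B_0,[B_2,B_1]_{v^3}\big]\K_1+vB_0\K_1\K_2.\label{eq:T1B0}
\end{gather}
Moreover, $\TT_1^{-1}=\sigma_\tau\TT_1\sigma_\tau$. This inverse agrees with $\TT_1$ on the $\K_a$, sends $B_i$ to $-vB_i\K_i^{-1}$, and sends $B_0$ to the element in Lemma~\ref{lem:T1B0}.
\end{theorem}

\begin{proof}
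Each of $\TT_0,\TT_1$ is a product of two anti-automorphisms. The formulas \eqref{eq:T0} follow from \eqref{eq:rho0} and Lemma~\ref{lem:BB0}. The formulas \eqref{eq:T1}--\eqref{eq:T1B0} follow by applying $\sigma_\tau$ to \eqref{eq:rho1}, to $\rho_1(\K_0)=C^2\K_0^{-1}$, and to Lemma~\ref{lem:T1B0}. Since $\rho_1$ and $\sigma_\tau$ are involutions, $\TT_1^{-1}=\rho_1\sigma_\tau=\sigma_\tau\TT_1\sigma_\tau$. This gives the remaining assertions.
\end{proof}

\subsection{The root vectors}

Let $\TT_{\bome}=\TT_0\TT_1$. In \cite{LWZ23}, the real root vectors are defined to be $(o(i)\TT_{\bome})^{-k}(B_i)$. The imaginary ones are defined by $\Theta_{i,0}=(v-v^{-1})^{-1}$, by \eqref{eq:Th1}, and for $m\ge2$ by the recursion
\begin{equation}\label{eq:rec}
\Theta_{i,m}=v\Theta_{i,m-2}C-vD_{i,m-2}C\K_j^{-1}-\delta_{m,2}\,\Theta_{j,0}C\K_j^{-1}\K_i,
\end{equation}
where $D_{i,k}=-[B_j,B_{i,k}]_{v^{-1}}-[B_{i,k+1},B_{j,-1}]_{v^{-1}}$.

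\begin{theorem}\label{thm:root}
The generators $B_{i,k}$ and $\Theta_{i,m}$ of $\D$ coincide with these root vectors. Moreover, $\TT_{\bome}(\Theta_{i,m})=\Theta_{i,m}$ for all $m\ge1$.
\end{theorem}

\begin{proof}
We have $\TT_{\bome}=\rho_0\sigma_\tau^2\rho_1=\bt$. Hence $\TT_{\bome}$ fixes every $\Theta_{i,m}$, and $B_{i,k}=(o(i)\TT_{\bome})^{-k}(B_i)$. The formula \eqref{eq:Th1} was proved above, and \eqref{eq:rec} is the relation \eqref{R5} for $(k,l)=(m-2,-1)$.
\end{proof}

This completes the proof of Theorem~\ref{thm:B}.

\begin{thebibliography}{LPWZ25}

\bibitem[ALPV26]{ALPV26} A. Appel, J.-R. Li, T. Prze\'zdziecki and B. Vlaar, {\em Quantum loop symmetric pairs and meromorphic abelian K-matrices}, arXiv:2611.17138.

\bibitem[AMR06]{AMR06} D. Arnaudon, A. Molev and E. Ragoucy, {\em On the R-matrix realization of Yangians and their representations}, Ann. Henri Poincar\'e {\bf 7} (2006), 1269--1325.

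\bibitem[BK20]{BK20} P. Baseilhac and S. Kolb, {\em Braid group action and root vectors for the $q$-Onsager algebra}, Transform. Groups {\bf 25} (2020), 363--389.

\bibitem[Be94]{Be94} J. Beck, {\em Braid group action and quantum affine algebras}, Comm. Math. Phys. {\bf 165} (1994), 555--568.

\bibitem[Da15]{Da15} I. Damiani, {\em From the Drinfeld realization to the Drinfeld-Jimbo presentation of affine quantum algebras: injectivity}, Publ. RIMS {\bf 51} (2015), 131--171.

\bibitem[Dr88]{Dr88} V. Drinfeld, {\em A new realization of Yangians and quantized affine algebras}, Soviet Math. Dokl. {\bf 36} (1988), 212--216.

\bibitem[FO01]{FO01} B. Feigin and A. Odesskii, {\em Quantized moduli spaces of the bundles on the elliptic curve and their applications}, in: Integrable structures of exactly solvable two-dimensional models of quantum field theory, Kluwer, 2001, 123--137.

\bibitem[HL26]{HL26} B. Huang and K. Lu, {\em Quasi-split iYangians: minimalistic presentations and coideal structures}, arXiv:2609.08269.

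\bibitem[J98]{J98} N. Jing, {\em On Drinfeld realization of quantum affine algebras}, in: The Monster and Lie algebras, de Gruyter, 1998, 195--206.

\bibitem[Kac90]{Kac90} V. Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[Ko14]{Ko14} S. Kolb, {\em Quantum symmetric Kac-Moody pairs}, Adv. Math. {\bf 267} (2014), 395--469.

\bibitem[Let02]{Let02} G. Letzter, {\em Coideal subalgebras and quantum symmetric pairs}, in: New directions in Hopf algebras, MSRI Publ. {\bf 43}, Cambridge University Press, 2002.

\bibitem[LP26]{LP26} Lu and Pan, preprint on $\imath$Hopf algebras and Drinfeld presentations of affine $\imath$quantum groups (2026), as cited in \cite{ALPV26,HL26}.

\bibitem[LPWZ25]{LPWZ25} M. Lu, X. Pan, W. Wang and W. Zhang, {\em Braid group action and quasi-split affine iquantum groups III}, arXiv:2511.00882.

\bibitem[LW21]{LW21} M. Lu and W. Wang, {\em A Drinfeld type presentation of affine $\imath$quantum groups I: split ADE type}, arXiv:2009.04542.

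\bibitem[LWZ23]{LWZ23} M. Lu, W. Wang and W. Zhang, {\em Braid group action and quasi-split affine $\imath$quantum groups I}, Represent. Theory {\bf 27} (2023); arXiv:2203.11286.

\bibitem[LSX26]{LSX26} L. Luo, C. Su and Z. Xu, {\em Affine iquantum groups and Steinberg varieties of type C, II}, arXiv:2605.09589.

\bibitem[SW24]{SW24} C. Su and W. Wang, {\em Affine $\imath$quantum groups and Steinberg varieties of type C}, arXiv:2407.06865.

\bibitem[WZ23]{WZ23} W. Wang and W. Zhang, {\em An intrinsic approach to relative braid group symmetries on $\imath$quantum groups}, arXiv:2201.01803.

\bibitem[Z22]{Z22} W. Zhang, {\em A Drinfeld type presentation of affine $\imath$quantum groups II: split BCFG type}, arXiv:2102.03203.

\bibitem[Z23]{Z23} W. Zhang, {\em Relative braid group symmetries on $\imath$quantum groups of Kac-Moody type}, arXiv:2209.12860.

\end{thebibliography}

\end{document}
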